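\documentclass[reqno,11pt,letterpaper,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\LARGE Upper bounds for online Ramsey games\\ via a single second moment calculation
\vspace{6mm}

\small
\begin{minipage}{0.8\linewidth}
\textsc{Abstract.}
Random edges arrive one at a time on $n$ vertices, and a player called Painter gives each of them one of $r$ colors on arrival. She loses when a color class contains a fixed graph $F$. Belfrage, M\"utze and Sp\"ohel proved that the threshold for the duration of this game is at most $n^{2-1/d}$ whenever an adversary, Builder, can defeat Painter without ever creating a subgraph whose edge-to-vertex ratio exceeds $d$.

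We give a short proof of their theorem. We count the choices of vertices and times at which the random process happens to follow Builder's strategy. All choices succeed with exactly the same probability, whatever Painter does, and one second moment calculation shows that some choice succeeds. The proof uses no induction, multi-round exposure or pigeon-hole argument, and it gives an explicit bound on Painter's survival probability.
\end{minipage}
\end{center}
\vspace{4mm}

\section{Introduction}

Fix a graph $F$ and an integer $r\geq 2$. In the \emph{online $F$-avoidance game with $r$ colors}, the edges of $K_n$ are revealed in uniformly random order, one per step. The only player, Painter, must give each edge one of $r$ colors before she sees the next one. She \emph{survives} $N$ steps if the first $N$ edges contain no monochromatic copy of $F$. Friedgut, Kohayakawa, R\"odl, Ruci\'nski and Tetali~\cite{FKRRT} introduced the game for triangles and two colors.

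Marciniszyn, Sp\"ohel and Steger~\cite{MSS1} showed that the game always has a \emph{threshold} $N_0(F,r,n)$. This means that for $N=o(N_0)$ some strategy survives $N$ steps a.a.s.\ (with probability tending to~$1$ as $n\to\infty$), while for $N=\omega(N_0)$ every strategy a.a.s.\ fails to do so. For instance, $N_0(K_3,2,n)=n^{4/3}$~\cite{FKRRT}.

The threshold lies between that for the appearance of $F$, found by Bollob\'as~\cite{Bol}, and that for the offline Ramsey property, found by R\"odl and Ruci\'nski~\cite{RR}. Better lower bounds come from the greedy strategies of~\cite{MSS1}. For a class of graphs including cliques and cycles, these bounds were shown to be tight in~\cite{MSS2} for two colors, and by Noever~\cite{Noe} for any number of colors.

\subsection{A short proof of the general upper bound}

Belfrage, M\"utze and Sp\"ohel~\cite{BMS} found a method for bounding $N_0$ from above that applies to every $F$ and $r$. It uses the \emph{deterministic $F$-avoidance game with $r$ colors and density restriction $d$}. Here the edges are selected by an opponent, Builder, who sees all of Painter's earlier decisions. His only constraint is that every set of $s$ vertices must span at most $ds$ edges, for all $s$ and at all times. He has a \emph{winning strategy} if, on some finite vertex set, he can force a monochromatic copy of $F$.

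\begin{theorem}[{\cite[Theorem~4]{BMS}}]\label{thm:main}
Let $F$ have at least one edge, let $r\geq2$ and $d>0$, and suppose that Builder wins the deterministic $F$-avoidance game with $r$ colors and density restriction $d$. Then
\[
N_0(F,r,n)\leq n^{2-1/d}\enspace.
\]
\end{theorem}

The purpose of this note is a simpler proof of Theorem~\ref{thm:main}. We will show that there is a constant $C=C(F,r,d)$ such that, for all large $n$, all $N\geq 1$ and every strategy of Painter,
\begin{equation}\label{eq:quant}
\Pr[\text{Painter survives $N$ steps}]\leq C\,\frac{n^{2-1/d}}{N}\enspace.
\end{equation}

The proof in~\cite{BMS} counts colored copies of the positions that arise in Builder's strategy. These counts depend on Painter, so they are controlled by an induction along the strategy tree. Each inductive step splits the process into two rounds, disposes of the edges that arrived too early, bounds the number of copies of some auxiliary overlap graphs by Markov's inequality, applies Chebyshev's inequality to the second round, and selects a color by the pigeon-hole principle.

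We count something else. Specify a place for each of Builder's vertices and a time for each of his moves, but specify neither edges nor colors. Then ask whether, at each of these times, the random edge is the one that Builder would play next. Painter can influence which edge this is, but she cannot influence the probability that it is drawn. The first moment is therefore known exactly, and the second moment reduces to estimating the intersection of two random sets. The resulting argument is essentially as short as the usual proof that a random graph contains a fixed subgraph.

\subsection{The threshold for forests}

For $d=k/(k+1)$ the density restriction says that the board is a forest whose components have at most $k$ edges each. This is called \emph{tree size restriction $k$}. For a forest $F$, let $k^*(F,r)$ be the least $k$ for which Builder wins under this restriction. As observed in~\cite{BMS}, Theorem~\ref{thm:main} is tight in this case. We include the deduction for completeness.

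\begin{theorem}[{\cite[Theorem~5]{BMS}}]\label{thm:forests}
If $F$ is a forest with at least one edge and $r\geq2$, then
\[
N_0(F,r,n)=n^{1-1/k^*(F,r)}\enspace.
\]
Any strategy with which Painter wins under tree size restriction $k^*(F,r)-1$ a.a.s.\ survives $N$ steps for every $N=o(N_0)$.
\end{theorem}

\subsection{Two extensions}

Our main lemma does not mention $F$, so it applies equally when a different graph is forbidden in each color (an extension already noted in~\cite{BMS}). It can also be applied to consecutive blocks of steps. This shows that the duration of the game, measured in units of $n^{2-1/d}$, has an exponential tail (Remark~\ref{rem:tail}).

\subsection{Related work}

The idea that the random process reproduces Builder's strategy somewhere on the board is due to~\cite{BMS}, and Balogh and Butterfield~\cite{BB} applied Theorem~\ref{thm:main} to triangles. M\"utze, Rast and Sp\"ohel~\cite{MRS} proved a vertex-coloring analogue together with a matching lower bound. They describe their upper bound as an adaptation of the textbook second moment proof for small subgraphs, and they too establish it step by step along the strategy \cite[Lemmas~52 and~53]{MRS}.

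The second moment method for subgraph counts is classical; see~\cite[Chapter~3]{JLR}. Expressing a second moment through the overlap of two independent samples is also standard, and appears for example in the work of Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}. Our contribution is the choice of the random variable, which handles an adaptive strategy all at once. We have not seen it used for this problem before.

\subsection{Organization of this paper}

Section~\ref{sec:proof} contains the proofs of both theorems. The proof of Theorem~\ref{thm:main} relies on no outside results. Section~\ref{sec:finite} checks that $k^*(F,r)$ is finite, which matters only for Theorem~\ref{thm:forests}. Section~\ref{sec:open} recalls an open question.

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:forests}}\label{sec:proof}

We first fix notation for Builder's strategy. Write $[a]=\{1,\dots,a\}$. Since Builder wins on a finite board, he needs at most some fixed number $\ell\geq1$ of moves, and since he plays at least one edge, $d\geq1/2$. We may assume that he always makes \emph{exactly} $\ell$ moves: after an early win he adds disjoint edges on spare vertices, which respects the restriction because $d\geq 1/2$. Let $[a]$ be his vertex set, including the spare vertices.

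Let $b(\gamma_1,\dots,\gamma_{i-1})$ denote the edge that he plays in move $i$ if his earlier edges received the colors $\gamma_1,\dots,\gamma_{i-1}$. Every $\gamma\in[r]^\ell$ determines a final board $B_\gamma$ on $[a]$ with $\ell$ distinct edges, the $i$-th of which is $b(\gamma_1,\dots,\gamma_{i-1})$ and has color $\gamma_i$. Each $B_\gamma$ obeys the density restriction and contains a monochromatic copy of $F$.

Next we describe the random game. Let $M=\binom n2$, and let $x_1,x_2,\dots$ be \emph{independent} uniformly random edges of $K_n$. Show $x_t$ to Painter only if it has not been drawn before. She then sees the edges of $K_n$ in uniformly random order, as required, and $N$ draws amount to at most $N$ steps of the game. We let her go on coloring after she has lost, and if her strategy is randomized we condition on her random choices. Let $c_t$ be the color of $x_t$, whether it is assigned at time $t$ or was assigned earlier. All we need to know about Painter is that
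\begin{equation}\label{eq:online}
c_t\text{ is determined by }x_1,\dots,x_t\enspace.
\end{equation}

A \emph{placement} is a pair $P=(\varphi,T)$ consisting of an injection $\varphi\colon[a]\to[n]$ and a set of times $T=\{t_1<\dots<t_\ell\}\subseteq[N]$. We say that $P$ \emph{succeeds} if
\begin{equation}\label{eq:success}
x_{t_i}=\varphi\big(b(c_{t_1},\dots,c_{t_{i-1}})\big)\qquad\text{for all }i\in[\ell]\enspace.
\end{equation}
In that case the colored edges $x_{t_1},\dots,x_{t_\ell}$ are precisely those of $\varphi(B_\gamma)$, where $\gamma=(c_{t_1},\dots,c_{t_\ell})$. This is true even if some of them were also drawn at earlier times.

\begin{lemma}\label{lem:main}
Let $n\geq a^2$ and $N\geq 1$, and put
\[
\lambda:=\frac{\ell^2n^2}{N}\Big(\frac{a^2}{n}\Big)^{1/d}\enspace.
\]
Whenever \eqref{eq:online} holds, the probability that no placement succeeds is at most $\lambda$.
\end{lemma}

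\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a placement succeeds, then the first $N$ edges of the game contain a copy of some $B_\gamma$, and hence a monochromatic copy of $F$. So Lemma~\ref{lem:main} gives~\eqref{eq:quant} with $C=\ell^2a^{2/d}$. The right-hand side of~\eqref{eq:quant} tends to $0$ for $N=\omega(n^{2-1/d})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
Let $k=k^*(F,r)$. The upper bound is Theorem~\ref{thm:main} with $d=k/(k+1)$. For the lower bound let $N=o(n^{1-1/k})$ and $p=N/M$, so that $np=o(n^{-1/k})$. Any $i$ given edges all appear in the first $N$ steps with probability at most $p^i$. Hence the expected number of cycles is at most $\sum_{i\geq3}(np)^i=o(1)$, and the expected number of trees with $k$ edges is $O(n(np)^k)=o(1)$. Thus a.a.s.\ the first $N$ steps obey tree size restriction $k-1$. By the minimality of $k$, Painter has a winning strategy for this finite game on $n$ vertices, and any such strategy a.a.s.\ survives $N$ steps.
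\end{proof}

We now prove the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
We may assume $\lambda<1$. As $d\geq1/2$, this implies $N>\ell^2$, so placements exist. Let $X$ be the number of placements that succeed.

Reveal $x_1,\dots,x_N$ in order. By~\eqref{eq:online}, the right-hand side of~\eqref{eq:success} is known before $x_{t_i}$ is drawn. Given the past, the $i$-th equation therefore holds with probability exactly $1/M$, and so
\begin{equation}\label{eq:one}
\Pr[P\text{ succeeds}]=M^{-\ell}\enspace.
\end{equation}

Now take two placements $P=(\varphi,T)$ and $P'=(\varphi',T')$. Let $V$ and $V'$ be the images of $\varphi$ and $\varphi'$, and let $j=|T\cap T'|$. For both to succeed, the draw at each of the $2\ell-j$ times in $T\cup T'$ must equal an edge determined by the past. Hence
\begin{equation}\label{eq:two}
\Pr[P\text{ and }P'\text{ succeed}]\leq M^{-2\ell+j}\enspace.
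\end{equation}
Moreover, if both succeed, then the edges $x_t$ with $t\in T\cap T'$ are $j$ distinct edges of some $\varphi(B_\gamma)$, and all of them lie inside $V\cap V'$. By the density restriction, the probability in~\eqref{eq:two} is therefore zero unless $|V\cap V'|\geq j/d$.

To average over pairs of placements, choose $P$ and $P'$ independently and uniformly at random. Then $T,T',V,V'$ are independent uniformly random sets of their respective sizes, and the preceding observations give
\begin{equation}\label{eq:ratio}
\frac{\E[X^2]}{\E[X]^2}\leq\sum_{j=0}^{\ell}M^j\cdot\Pr\big[|T\cap T'|=j\big]\cdot\Pr\big[|V\cap V'|\geq j/d\big]\enspace.
\end{equation}
By the union bound, two independent random $u$-subsets of an $L$-set share at least $s$ elements with probability at most $\binom us(u/L)^s\leq(u^2/L)^s$, for every integer $s\geq0$. We apply this to $T,T'$ with $s=j$ and to $V,V'$ with $s=\lceil j/d\rceil$. Since $M\leq n^2$ and $a^2/n\leq1$, the $j$-th term in~\eqref{eq:ratio} is at most
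\[
n^{2j}\Big(\frac{\ell^2}{N}\Big)^{j}\Big(\frac{a^2}{n}\Big)^{j/d}=\lambda^j\enspace.
\]
The sum is thus at most $1/(1-\lambda)$, and the Cauchy--Schwarz inequality yields
\[
\Pr[X>0]\geq\frac{\E[X]^2}{\E[X^2]}\geq1-\lambda\enspace.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:tail}
Let $n\geq a^2$ and $N=\lceil 2Cn^{2-1/d}\rceil$, so that $\lambda\leq1/2$. Cut the sequence of draws into blocks of length $N$. Conditional on all earlier blocks, the draws in a block are still independent and uniform, and their colors satisfy~\eqref{eq:online}. Lemma~\ref{lem:main} therefore applies to each block in turn, and Painter survives $qN$ steps with probability at most $2^{-q}$ for every integer $q\geq1$.
\end{remark}

\section{Finiteness of $k^*(F,r)$}\label{sec:finite}

Builder can force any forest $F$ without creating a cycle. For two colors this is due to Grytczuk, Ha{\l}uszczak and Kierstead~\cite[Proposition~1]{GHK}, and it is remarked in~\cite{BMS} that the result extends to all $r$. Here is a proof.

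Let $v$ be the number of vertices of $F$. Say that a vertex has \emph{profile} $(h_1,\dots,h_r)$ if, for each color~$i$, it is the root of a complete $v$-ary tree of depth $h_i$ in color $i$. We claim that for every $s\geq 0$, Builder can force a vertex with a profile of sum $s$, using a finite board and creating no cycle.

For $s=0$ any vertex will do. Given a strategy for $s$, Builder runs it on sufficiently many disjoint vertex sets to obtain $rv+1$ vertices, in different components, that have a common profile of sum $s$. He joins one of them to the other $rv$. At least $v$ of the new edges receive the same color $i$, so their common endpoint now has the profile in which $h_i$ is increased by one. This proves the claim.

For $s=rv$ some $h_i$ is at least $v$, and the complete $v$-ary tree of depth $v$ contains $F$. As the board is finite, Builder wins under some tree size restriction.

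\section{Open questions}\label{sec:open}

Our argument concerns upper bounds only. It does not address the following question, to which we know no general answer.

\begin{question}[\cite{BMS}]
Let $d^*$ be the infimum of all density restrictions under which Builder wins the deterministic $F$-avoidance game with $r$ colors. Is $N_0(F,r,n)=n^{2-1/d^*}$ for all $F$ and $r$?
\end{question}

The answer is yes for forests by Theorem~\ref{thm:forests}, and also for the vertex-coloring version of the game~\cite{MRS}.

\end{document}
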